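\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sats}{\mathscr{S}}
\newcommand{\MonIdl}{\mathscr{M}}
\newcommand{\addquot}{\mathfrak{s}}
\newcommand{\OPAI}{\overline{\mathrm{OPAI}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Rad}{Rad}

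\title{A short construction of the spectrum of a localic semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D22, 06F07, 54H13, 13A15, 03F65}
\keywords{spectrum, localic semiring, quantale, anti-ideal, dual basis}

\begin{document}

\begin{abstract}
Manuell proved that the quantale of overt weakly closed ideals of an overt
commutative localic semiring classifies its open prime anti-ideals, provided
that the saturated opens form a dualisable suplattice.

We give a short constructive proof of this theorem. The hypothesis expresses
the saturation operator as a join of maps of rank one, and this single formula
recovers an anti-ideal from its values on sublocales and verifies its axioms.
No algebraic structure has to be transported to the saturated opens. We also
show that for spatial semirings the hypothesis is necessary for this
correspondence.
\end{abstract}

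\maketitle

\setcounter{section}{-1}
\section{Introduction}

The spectrum of a commutative ring can be described from two sides. Its points
are the prime anti-ideals and its opens are the radical ideals. Constructively,
the two descriptions are linked by a universal property, which goes back to
Joyal \cite{Joyal}. The spectra of Stone, Gelfand and Hofmann--Lawson follow
the same pattern, once the topology of the algebra is taken into account.

Manuell \cite{Manuell,Thesis} explained this by a theorem about an overt
commutative localic semiring $R$. If the suplattice $\Sats R$ of saturated
opens is dualisable, then the quantale $\Idl(R)$ of overt weakly closed ideals
represents the functor of open prime anti-ideals with values in two-sided
quantales \cite[Theorem~4.3]{Manuell}. The purpose of this note is to give a
simpler proof, with the same hypotheses and the same universal element.

The proof in \cite{Manuell} moves the problem from $\O R$ to $\Sats R$. It
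makes $\Sats R$ into a comonoid, shows that this gives a coreflection onto
deflationary comonoids which leaves the monoid anti-ideals unchanged, and then
solves the problem for monoids with string diagrams. Addition need not restrict
to $\Sats R$. It is therefore replaced by modified operations on $\Sats R$ and
its dual, and a second presentation of $\Idl(R)$, a second diagrammatic
calculation and a positivity argument complete the proof.

All of these steps can be avoided by staying in $\O R$. In a discrete semiring
the saturation $\sigma(a)$ of a subset $a$ is the union, over $x \in a$, of the
sets of divisors of $x$. Dualisability gives a formula of the same shape in
general,
\[
 \sigma(a) = \bigvee\nolimits_i W_i(a) \cdot r_i ,
\]
where the $r_i$ are opens and $W_i(a)$ says that a sublocale $W_i$ meets $a$.
Used in one variable, this formula expands an anti-ideal in terms of its values
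on the $W_i$. Used in two variables, it proves the additive and the
multiplicative axiom in one line each. In particular, it does not matter that
addition fails to respect saturation: the additive axiom is an inequality, and
for that $\id \le \sigma$ is enough.

The definitions, the operator $\sigma$ and its relation to monoid ideals are
Manuell's, and he uses dual bases to check the hypothesis in examples
\cite[Lemma~5.1]{Manuell}. We prove what we need about these and assume none of
his results. Joins of maps of rank one are the tight maps of Raney
\cite{Raney}, or the nuclear maps of Higgs and Rowe \cite{HiggsRowe}. As in
\cite{Manuell}, the multiplicative part of the theorem is an analogue of the
correspondence between grouplike elements of a finite-dimensional coalgebra and
characters of its dual \cite{Sweedler}. What is new here is the direct argument
from the expansion of $\sigma$.

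\subsection*{Outline}

Section~\ref{sec:background} recalls the objects which appear in the theorem.
We obtain the expansion in Section~\ref{sec:saturation} and prove the theorem
in Section~\ref{sec:spectrum}. The last section, which is not needed for the
proof, gives a converse for spatial semirings.

\section{Background}\label{sec:background}

We use neither excluded middle nor choice. Semirings and quantales are
commutative and unital. Composition is written $\circ$, and juxtaposition is
multiplication in a quantale.

\subsection{Suplattices and quantales}

We refer to \cite{JoyalTierney,Rosenthal} for the basic theory. A
\emph{suplattice} is a complete lattice, and \emph{maps} of suplattices
preserve joins. The maps from $A$ to $B$ form a suplattice $\hom(A,B)$ with
pointwise joins. The unit for the tensor product is the lattice $\Omega$ of
truth values, and we suppress the isomorphisms $A \otimes \Omega \cong A$. For
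$p \in \Omega$ and $a \in A$ we put $p \cdot a = \bigvee\{a \mid p\}$. Every
map preserves this action. Each element of a tensor product is the join of the
pure tensors below it, so equations and inequalities between maps can be
checked on pure tensors.

A suplattice $A$ is \emph{dualisable} if evaluation
$A \otimes \hom(A,\Omega) \to \Omega$ is the counit of a duality, with unit
$\eta\colon \Omega \to \hom(A,\Omega) \otimes A$. If we write
$\eta(1) = \bigvee_i \phi_i \otimes r_i$, then one triangle identity reads
\begin{equation}\label{eq:basis}
 a = \bigvee\nolimits_i \phi_i(a) \cdot r_i \qquad (a \in A).
\end{equation}
The other, $\phi = \bigvee_i \phi(r_i) \cdot \phi_i$, follows by applying
$\phi$ to this. So $A$ is dualisable exactly when it has a \emph{dual basis},
that is, a family $(\phi_i, r_i)$ satisfying \eqref{eq:basis}.

A \emph{quantale} is a monoid in suplattices. It is \emph{two-sided} if its
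unit $1$ is its largest element. Frames are two-sided quantales under meet, and
the coproduct of two quantales is their tensor product with factorwise
multiplication. A \emph{nucleus} on a quantale is a closure operator $j$ such
that $a\,j(b) \le j(ab)$. Its fixed points form a quotient quantale with
quotient map $j$, and a homomorphism $f$ factors through this quotient if and
only if $f \circ j = f$.

\subsection{Localic semirings and their ideals}

Throughout, $R$ is a semiring in the category of locales and $L = \O R$ is its
frame of opens. The constants and operations give frame homomorphisms
$\epsilon_0, \epsilon_1\colon L \to \Omega$ and
$\mu_+, \mu_\times\colon L \to L \otimes L$. We write $\iota_1(a) = a \otimes 1$
and $\iota_2(a) = 1 \otimes a$. An open $s$ is \emph{saturated} if
$\mu_\times(s) \le s \otimes 1$. The saturated opens are closed under joins,
and we denote their inclusion by $\kappa\colon \Sats R \to L$.

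Put $H = \hom(L,\Omega)$ and let $\top$ be its largest element. The elements of
$H$ correspond to the overt weakly closed sublocales of $R$ \cite{BungeFunk},
with $V(a)$ expressing that $V$ meets $a$; we only use them as maps. A
\emph{point} is an element of $H$ which preserves finite meets. The operations
\[
 VW = (V \otimes W) \circ \mu_\times, \qquad V + W = (V \otimes W) \circ \mu_+
\]
are quantale structures on $H$ with units $\epsilon_1$ and $\epsilon_0$. We
always regard $H$ as a quantale under the first.

The locale $R$ is \emph{overt} if $p \mapsto p \cdot 1$ has a left adjoint
$L \to \Omega$. This adjoint lies below $\top$, and so overtness gives
\begin{equation}\label{eq:overt}
 a \le \top(a) \cdot 1 \qquad (a \in L).
\end{equation}

\begin{definition}
An element $I \in H$ is a \emph{monoid ideal} if $I\top = I$, and an
\emph{ideal} if in addition $\epsilon_0 \le I$ and $I + I \le I$. These form
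the posets $\MonIdl R$ and $\Idl(R)$. Ideals are closed under meets, so each
$V \in H$ lies below a least ideal $\gen{V}$. The restriction of $\gen{-}$ to
monoid ideals is written $\addquot\colon \MonIdl R \to \Idl(R)$.
\end{definition}

\begin{definition}
A \emph{support} with values in a two-sided quantale $Q$ is a quantale
homomorphism $f\colon H \to Q$ such that $f(\epsilon_0) = 0$ and
$f(V+W) \le f(V) \vee f(W)$.
\end{definition}

In \cite{Manuell} the quantale $\Idl(R)$ is defined as the two-sided quotient
of $H$ by these relations. For completeness we check that this quotient does
consist of the ideals. The argument is the usual one; compare
\cite[Section~3.2]{Dudzik}.

\begin{lemma}\label{lem:ideals}
The operator $\gen{-}$ is a nucleus and $\Idl(R)$ is a two-sided quantale.
Composition with $\gen{-}$ is a bijection from homomorphisms $\Idl(R) \to Q$ to
supports $H \to Q$, for every two-sided quantale $Q$.
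\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:distributive}
 U\epsilon_0 \le \epsilon_0, \qquad U(V+W) \le UV + UW,
\end{equation}
with equalities when $U$ is a point. Indeed, the law $x0 = 0$ gives
$U\epsilon_0 = U(1) \cdot \epsilon_0$. By distributivity, the two sides of the
second inequality are obtained by following the frame homomorphism of
$(x,y,x',z) \mapsto xy + x'z$ with the maps which send
$a \otimes b \otimes a' \otimes c$ to $U(a \wedge a') \wedge V(b) \wedge W(c)$
and to $U(a) \wedge U(a') \wedge V(b) \wedge W(c)$ respectively.

By \eqref{eq:distributive}, the largest $J$ with $UJ \le \gen{UV}$ is an ideal.
It lies above $V$, so $U\gen{V} \le \gen{UV}$ and we have a nucleus. The
quotient is two-sided because $\gen{\epsilon_1} \ge \epsilon_1\top = \top$, and
$\gen{-}$ is a support by the definition of an ideal. Finally, for any support
$f$, the largest $J$ with $f(J) \le f(V)$ is an ideal above $V$. Hence
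$f(\gen{V}) = f(V)$.
\end{proof}

\subsection{The quantic spectrum}

Let $Q$ be a two-sided quantale. For a map $g\colon A \to B$ and
$u \in Q \otimes A$, we abbreviate $(Q \otimes g)(u)$ to $g(u)$. This respects
composition and preserves joins in both $g$ and $u$. For example, $V \in H$ and
$u \in Q \otimes L$ give an element $V(u)$ of $Q$.

\begin{definition}
An \emph{(open prime) anti-ideal} over $Q$ is an element $u \in Q \otimes L$
such that
\[
 \epsilon_0(u) = 0, \quad \epsilon_1(u) = 1, \quad
 \mu_+(u) \le \iota_1(u) \vee \iota_2(u), \quad
 \mu_\times(u) = \iota_1(u)\,\iota_2(u).
\]
These form a set $\OPAI_R(Q)$, and a homomorphism $h\colon Q \to Q'$ acts on
them by $h \otimes L$. A representing object for this functor is a
\emph{quantic spectrum} of $R$.
\end{definition}

The product in the last axiom is taken in $Q \otimes L \otimes L$. Explicitly,
\begin{equation}\label{eq:product}
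 u = \bigvee\nolimits_k q_k \otimes a_k \quad\implies\quad
 \iota_1(u)\,\iota_2(u) = \bigvee\nolimits_{k,l} q_k q_l \otimes a_k \otimes a_l .
\end{equation}

\section{The saturation operator}\label{sec:saturation}

Define $\sigma = (L \otimes \top) \circ \mu_\times\colon L \to L$. Informally,
$\sigma(a)$ consists of those $x$ for which some $xy$ lies in $a$.

\begin{lemma}\label{lem:sigma}
Let $R$ be overt. Then
\begin{enumerate}
 \item $\id \le \sigma$, and $V \circ \sigma = V\top$ for all $V \in H$,
 \item $(L \otimes \sigma) \circ \mu_\times = \mu_\times \circ \sigma
        = (\sigma \otimes L) \circ \mu_\times$,
 \item $\sigma$ is a retraction of $L$ onto $\Sats R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The unit law gives $\id = (L \otimes \epsilon_1) \circ \mu_\times \le \sigma$,
and the rest of (i) is the definition of $V\top$. For the first equation of
(ii), apply $L \otimes L \otimes \top$ to the associative law
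$(L \otimes \mu_\times) \circ \mu_\times = (\mu_\times \otimes L) \circ \mu_\times$.
The second follows by commutativity.

By \eqref{eq:overt} and (i), we have
$\sigma(b) \le (\top\top)(b) \cdot 1 \le \top(b) \cdot 1$ for every open $b$.
Hence $\mu_\times(\sigma(a)) = (L \otimes \sigma)(\mu_\times(a)) \le \sigma(a) \otimes 1$,
so $\sigma(a)$ is saturated. If $s$ is saturated, then
$s \le \sigma(s) \le (L \otimes \top)(s \otimes 1) \le s$.
\end{proof}

By (i), the monoid ideals are the maps $I$ with $I \circ \sigma = I$. So by
(iii), $\phi \mapsto \phi \circ \sigma$ identifies $\hom(\Sats R, \Omega)$ with
$\MonIdl R$.

Suppose now that $\Sats R$ is also dualisable. Under this identification the
unit of the duality takes the form $\eta(1) = \bigvee_i W_i \otimes r_i$ with
$W_i \in \MonIdl R$ and $r_i \in \Sats R$. Applying \eqref{eq:basis} to
$\sigma(a)$ gives the expansion
\begin{equation}\label{eq:expansion}
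 \sigma(a) = \bigvee\nolimits_i W_i(a) \cdot r_i \qquad (a \in L).
\end{equation}
For $V \in H$, $u \in Q \otimes L$ and $w \in Q \otimes L \otimes L$, this
yields
\begin{align}
 V\top &= \bigvee\nolimits_i V(r_i) \cdot W_i, \tag{\ref{eq:expansion}a}\label{eq:V}\\
 \sigma(u) &= \bigvee\nolimits_i W_i(u) \otimes r_i, \tag{\ref{eq:expansion}b}\label{eq:u}\\
 (\sigma \otimes \sigma)(w) &= \bigvee\nolimits_{i,j} (W_i \otimes W_j)(w) \otimes r_i \otimes r_j.
   \tag{\ref{eq:expansion}c}\label{eq:w}
\end{align}
The first is $V$ applied to \eqref{eq:expansion}, and the other two are
immediate on pure tensors.

\section{Anti-ideals and supports}\label{sec:spectrum}

\begin{theorem}[Manuell]\label{thm:main}
If $R$ is an overt commutative localic semiring and $\Sats R$ is dualisable,
then $\Idl(R)$ represents $\OPAI_R$. The universal anti-ideal is
$\upsilon = (\addquot \otimes \kappa)(\eta(1))$.
\end{theorem}
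\begin{proof}
Fix a two-sided quantale $Q$. We show that
\[
 f_u(V) = V(u) \qquad\text{and}\qquad u_f = \bigvee\nolimits_i f(W_i) \otimes r_i
\]
define inverse bijections between anti-ideals over $Q$ and supports $H \to Q$.

Let $u$ be an anti-ideal. The map $f_u$ preserves joins and sends $\epsilon_0$
to $0$ and $\epsilon_1$ to $1$. Applying $V \otimes W$ to the other two axioms,
and using \eqref{eq:product} for the last, we get
\[
 (V+W)(u) \le W(1) \cdot V(u) \vee V(1) \cdot W(u) \le V(u) \vee W(u),
 \qquad (VW)(u) = V(u)\,W(u).
\]
So $f_u$ is a support. Since $\top(u) \ge \epsilon_1(u) = 1$, applying
$L \otimes \top$ to the last axiom gives, in the notation of
\eqref{eq:product}, $\sigma(u) = \bigvee_k q_k\top(u) \otimes a_k = u$. By
\eqref{eq:u}, this says that $u_{f_u} = u$.

Conversely, let $f$ be a support and put $u = u_f$. We have
$f(\top) \ge f(\epsilon_1) = 1$, so \eqref{eq:V} gives
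\[
 V(u) = \bigvee\nolimits_i V(r_i) \cdot f(W_i) = f(V\top) = f(V).
\]
Thus $f_u = f$. In particular, $\epsilon_0(u) = 0$ and $\epsilon_1(u) = 1$, and
$\sigma(u) = u$ by \eqref{eq:u}. The remaining axioms now follow from
\eqref{eq:w}:
\begin{alignat*}{3}
 \mu_+(u) &\le (\sigma \otimes \sigma)(\mu_+(u))
   &&= \bigvee\nolimits_{i,j} f(W_i + W_j) \otimes r_i \otimes r_j
   &&\le \iota_1(u) \vee \iota_2(u), \\
 \mu_\times(u) &= (\sigma \otimes \sigma)(\mu_\times(u))
   &&= \bigvee\nolimits_{i,j} f(W_i W_j) \otimes r_i \otimes r_j
   &&= \iota_1(u)\,\iota_2(u).
\end{alignat*}
The first line begins with $\id \le \sigma$ and ends with
$f(W_i+W_j) \le f(W_i) \vee f(W_j)$ and $r_i, r_j \le 1$. The second begins
with Lemma~\ref{lem:sigma}(ii) and $\sigma(u) = u$, and ends with
$f(W_iW_j) = f(W_i)f(W_j)$ and \eqref{eq:product}.

By Lemma~\ref{lem:ideals}, each support is $h \circ \gen{-}$ for a unique
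homomorphism $h\colon \Idl(R) \to Q$. The corresponding anti-ideal is
$\bigvee_i h(\gen{W_i}) \otimes r_i = (h \otimes L)(\upsilon)$. Hence
$\upsilon$ is an anti-ideal (take $h = \id$) and it is universal.
\end{proof}

Let $\rho\colon \Idl(R) \to \Rad(R)$ be the reflection of $\Idl(R)$ into
frames. Restricting $Q$ to frames gives the localic form of the theorem.

\begin{corollary}
Under the same hypotheses, the locale with frame $\Rad(R)$ classifies the open
prime anti-ideals of $R$, with universal element $(\rho \otimes L)(\upsilon)$.
\end{corollary}

Omitting all references to $+$ and $\epsilon_0$ from the argument proves the
corresponding theorem for monoids \cite[Theorem~3.15]{Manuell}.

\section{The spatial case}

The assignment $u \mapsto f_u$ makes sense for every $R$, so one can ask when
it is a bijection from anti-ideals to supports. We answer this when $R$ is
\emph{spatial}, meaning that two opens are equal whenever all points take the
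same value on them.

\begin{proposition}
Let $R$ be overt and spatial. Then $u \mapsto f_u$ is a bijection for every
two-sided quantale $Q$ if and only if $\Sats R$ is dualisable.
\end{proposition}
\begin{proof}
Sufficiency was shown in the proof of Theorem~\ref{thm:main}. For necessity,
take $u = \bigvee_k I_k \otimes a_k \in \Idl(R) \otimes L$ with
$f_u = \gen{-}$. For a finite list $\alpha = (k_1, \dots, k_n)$ put
$I_\alpha = I_{k_1} + \dots + I_{k_n}$ and
$a_\alpha = a_{k_1} \wedge \dots \wedge a_{k_n}$. The empty list gives
$\epsilon_0$ and $1$.

Let $x$ be a point. Then $\gen{x} = x(u)$ is the least ideal above those $I_k$
for which $x(a_k)$ holds. The join in $H$ of all finite sums of these $I_k$ is
$\bigvee_\alpha x(a_\alpha) \cdot I_\alpha$. This join lies above $\epsilon_0$,
is closed under addition, and is a monoid ideal by \eqref{eq:distributive}. It
is therefore equal to $\gen{x}$.

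On the other hand, \eqref{eq:distributive} holds with equality for $U = x$, so
$\epsilon_0 = x\epsilon_0 \le x\top$ and
$x\top + x\top = x(\top + \top) \le x\top$. Thus $x\top$ is an ideal and
$\gen{x} = x\top = x \circ \sigma$. Comparing the two descriptions, we find
that $x(\sigma(a)) = x(\bigvee_\alpha I_\alpha(a) \cdot a_\alpha)$ for every
open $a$.

By spatiality, $\sigma(a) = \bigvee_\alpha I_\alpha(a) \cdot a_\alpha$.
Applying $\sigma$ once more gives
$s = \bigvee_\alpha I_\alpha(s) \cdot \sigma(a_\alpha)$ for all saturated $s$.
So $(I_\alpha \circ \kappa, \sigma(a_\alpha))$ is a dual basis for $\Sats R$.
\end{proof}

We do not know whether spatiality can be dropped from this proposition.

\end{document}
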